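\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BN{\mathbb{N}}
\newcommand\BE{\mathbb{E}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\dg{\operatorname{div}_\gamma}
\newcommand\av{\operatorname{av}}
\newcommand\tr{\operatorname{tr}}
\newcommand\HS{\mathrm{HS}}

\begin{document}

\title[Ornstein--Uhlenbeck semigroups with measurable coefficients]
{Sharp dimension dependence for the maximal operator of an
Ornstein--Uhlenbeck semigroup with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 47D07, 35K10}
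\keywords{Ornstein--Uhlenbeck semigroup, maximal operator, weak type,
measurable coefficients, dependence on the dimension.}

\begin{abstract}
Let $\gamma$ be the standard Gaussian measure on $\BR^d$ and let
$(\cH_t)_{t\ge0}$ be the semigroup of the form
$\int\langle A\nabla u,\nabla v\rangle\wrt\gamma$, where the real matrix $A(x)$
is bounded, measurable and uniformly elliptic, but not necessarily symmetric.
Constant matrices give all nondegenerate Ornstein--Uhlenbeck semigroups. We prove
that the maximal operator $\sup_{t>0}|\cH_tf|$ is of weak type $1$, with constant
$O(\log d)$. This order is sharp. It is attained by $A=I+R(x)$, where $R$ is
smooth, skew-symmetric and of norm at most $d^{-1/7}$. In infinite dimensions, an
arbitrarily small skew-symmetric perturbation of the classical
Ornstein--Uhlenbeck operator produces an integrable function for which $\cH_tf$
diverges almost everywhere as $t\to0$.
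\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\BR^d$ and let $A$ be a
measurable field of real $d\times d$ matrices such that
\begin{equation}\label{ell}
\langle A(x)\xi,\xi\rangle\ge|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|
\qquad\forall x,\xi\in\BR^d.
\end{equation}
For a vector field $F$ write $\dg F=\operatorname{div}F-\langle x,F\rangle$. The
operator
$$
\cL_Au=\dg(A\nabla u)
$$
generates a Markov semigroup $(\cH^A_t)_{t\ge0}$ with invariant measure $\gamma$.
Our subject is the behaviour on $L^1(\gamma)$ of the maximal operator
$$
\cH^A_*f(x)=\sup_{t>0}|\cH^A_tf(x)|.
$$
We measure the lack of symmetry by the least number $\sigma$ such that
\begin{equation}\label{sector}
|\langle A(x)\xi,\eta\rangle|\le\sigma\,
\langle A(x)\xi,\xi\rangle^{1/2}\langle A(x)\eta,\eta\rangle^{1/2}
\qquad\forall x,\xi,\eta\in\BR^d.
\end{equation}
Thus $1\le\sigma\le\Lambda$, and $\sigma=1$ for symmetric $A$.

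The choice $A=I$ gives the classical Ornstein--Uhlenbeck semigroup. Up to linear
changes of space and time, every Ornstein--Uhlenbeck semigroup with positive
definite covariance and stable drift corresponds to a constant $A$. For $p>1$ the
operator $\cH^A_*$ is bounded on $L^p(\gamma)$ for general reasons: see Stein
\cite{S} for symmetric semigroups and Le Merdy and Xu \cite{LX} for analytic
ones.

The weak type $1$ estimate has a longer history. For $A=I$ it was proved by
Muckenhoupt \cite{Mu} when $d=1$ and by Sj\"ogren \cite{Sj} for all $d$. Mauceri
and Noselli \cite{MN} treated $A=I+R$, where $R$ is a constant skew-symmetric
matrix which generates a periodic group of rotations. Casarino, Ciatti and
Sj\"ogren then covered all normal Ornstein--Uhlenbeck semigroups \cite{CCS1}, and
finally all constant matrices \cite{CCS2}. These proofs start from Mehler's
formula for the kernel, and their constants depend on $d$ in an unspecified way.

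The dependence on $d$ has now become the main issue. Bogachev
\cite[Section 7]{B} asked whether for $A=I$ the constants are bounded, and whether
in infinite dimensions $\cH^I_tf\to f$ almost everywhere for every integrable $f$.
For the Euclidean heat semigroup, Spector and Stockdale \cite{SS} obtained the
bound $O(\log d)$. Wang, Yu, Zhang, Zhang and Zhao \cite{W} improved it to
$O(\log\log d)$ and proved a dimension-free inequality on $L\log\log\log L$. They
also showed that the weak type $1$ estimate for $\cH^I_*$ in infinite dimensions
is equivalent to the Stein--Str\"omberg conjecture for Euclidean balls.

In this paper we determine the order of growth of the weak type constant for the
whole class \eqref{ell}. First, with no regularity or symmetry assumption on $A$,
we prove that
\begin{equation}\label{main}
\gamma\{\cH^A_*f>\lambda\}\le
C\,\sigma\log(2d\Lambda)\,\frac{\|f\|_1}{\lambda}
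\qquad\forall f\in L^1(\gamma)\quad\forall\lambda>0,
\end{equation}
where $C$ is an absolute constant (Theorem \ref{t:upper}). This contains the weak
type theorems of \cite{Mu,Sj,MN,CCS1,CCS2}, and its proof uses no formula for the
kernel. Second, we show that the factor $\log d$ is necessary, even for the
matrices $A=I+R$ of \cite{MN}, as soon as $R$ may depend on $x$. One can take $R$
smooth, with Hilbert--Schmidt norm at most $d^{-1/7}$ (Theorem \ref{t:lower}).
Hence, \emph{for every fixed $\Lambda>1$, the best constant for the class
\eqref{ell} has exact order $\log d$}.

Third, in infinite dimensions we find an arbitrarily small skew-symmetric $R$ and
an integrable $f$ such that $\cH^{I+R}_tf$ diverges almost everywhere. The
function $f$ can be taken in $L\log\log\log L$, or in any class
$L\,o(\log\log L)$ (Theorem \ref{t:infinite}). We do not settle Bogachev's
question for $A=I$. However, the form of $\cL_{I+R}$ has the same symmetric part
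as that of $\cL_I$, and its numerical range lies in an arbitrarily thin sector. So
a positive answer cannot follow from analyticity and from inequalities for the
energy, such as those of Poincar\'e and Gross.

The paper is arranged as follows. Section \ref{s:prelim} collects some elementary
facts, among them a Hardy inequality which takes the place of the usual estimates
of the kernel in the global region. In Section \ref{s:local} we run Moser's
iteration \cite{Mo}, keeping track of the constants, and bound the time
derivatives of $\cH^A_tf$.

Section \ref{s:lower} contains the counterexamples. We use the skew-symmetric term
to hold a mass in place and to release it at a prescribed time. Time delays were
used for a similar purpose by Ornstein \cite{O} and Tao \cite{T}. Our way of hiding
the mass until its release comes from the random coding argument for the
approximation of output distributions \cite{HV}.

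In Section \ref{s:upper} we prove \eqref{main}. A construction of Pierre \cite{P}
majorizes a concave function of $\cH^A_tf$ by a function with half a derivative in
time. This controls averages over short intervals of time at a logarithmic cost,
and Section \ref{s:local} lets us pass from averages to values. As in \cite{SS},
the logarithm counts dyadic ranges of frequencies in the time variable.

\section{Preliminaries}\label{s:prelim}

The letters $c,C,C_0,C_1,\dots$ denote positive absolute constants; $c$ and $C$
may change from line to line. Functions are real valued, and $\av_E$ denotes the
average over $E$, taken with respect to $\gamma$ in space and Lebesgue measure in
time. Let $V=W^{1,2}(\gamma)$ and
$$
\cE(u,\psi)=\int\langle A\nabla u,\nabla\psi\rangle\wrt\gamma
\qquad\forall u,\psi\in V.
$$
By definition, $-\cL_A$ is the operator of this closed sectorial form. The
semigroup $\cH_t=\cH^A_t$ is analytic on $L^2(\gamma)$ and positive. It preserves
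constants and integrals, and so it is contractive on every $L^p(\gamma)$ (see
\cite{Ou}). We write $\cP_t$ for $\cH^I_t$, in any dimension.

If $f\in L^2(\gamma)$, then $u(t,\cdot)=\cH_tf$ belongs to
$C^\infty((0,\infty);V)$. Each $\partial_t^ku$ is a weak solution of
$\partial_th=\cL_Ah$, and therefore has a continuous version on
$(0,\infty)\times\BR^d$ \cite{AS}. We always use these versions. For
$f\in L^1(\gamma)$ see the end of Section \ref{s:local}.

Consider an Ornstein--Uhlenbeck operator
$\frac12\tr(Q\nabla^2)+\langle Bx,\nabla\rangle$, where $Q$ is positive definite
and the eigenvalues of $B$ have negative real part. In suitable linear coordinates
its invariant measure is $\gamma$, which means that $B+B^*+Q=0$. The operator is
then $\cL_A$ with $A=-B^*$, and \eqref{ell} holds after a change of the time unit.

The natural local time scale is
$$
\rho(x)=\frac{d}{d+|x|^2}.
$$

\begin{lemma}\label{l:hardy}
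If $g\in V$ has mean zero, then
$\int g^2\rho^{-1}\wrt\gamma\le7\,\cE(g,g)$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty$, integration by parts gives
$$
\int|x|^2g^2\wrt\gamma
=d\|g\|_2^2+2\int g\,\langle x,\nabla g\rangle\wrt\gamma
\le d\|g\|_2^2+\frac12\int|x|^2g^2\wrt\gamma+2\|\nabla g\|_2^2.
$$
So $\int g^2\rho^{-1}\wrt\gamma\le3\|g\|_2^2+4\|\nabla g\|_2^2$, and this extends
to $V$ by density. If $g$ has mean zero, then
$\|g\|_2^2\le\|\nabla g\|_2^2\le\cE(g,g)$ by the Gaussian Poincar\'e inequality.
\end{proof}

Adapting the terminology of \cite{MM}, we call a ball $B(x,r)$ \emph{admissible}
if $r^2<\rho(x)$. Let $\cM g(x)$ be the supremum of $\av_{B(x,r)}|g|$ over the
admissible balls with centre $x$.

\begin{lemma}\label{l:balls}
Let $B(x,r)$ be admissible. Then $\rho\le4\rho(x)$ on $B(x,r)$, and the density of
$\gamma$ varies by a factor at most $\e^{16\sqrt d}$ on $B(x,3r)$. Moreover
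$\gamma\{\cM g>C_1^d\}\le\|g\|_1$ for all $g\in L^1(\gamma)$.
\end{lemma}

\begin{proof}
We have $r\le1$ and $r|x|\le\sqrt d$. The first assertion holds because
$(d+|y|^2)^{1/2}$ is $1$-Lipschitz and at least $1$. The second holds because
$\big||y|^2-|x|^2\big|\le15\sqrt d$ on $B(x,3r)$. Consequently
$\gamma(B(x,3r))\le C_1^d\gamma(B(x,r))$, and Vitali's covering lemma gives the
third.
\end{proof}

\section{Local estimates for the time derivatives}\label{s:local}

Set $K=2d\Lambda$. The next estimate is classical in its qualitative form. We need
to know that the logarithm of its constant grows at most polynomially in $K$.

\begin{proposition}\label{p:local}
Let $f$ be bounded and let $u(t,\cdot)=\cH_tf$. Suppose that $B(x,r)$ is
admissible and $r^2<t$, and put $\Omega_s=(t-sr^2,t]\times B(x,sr)$. Then
$$
\sup_{\Omega_{1/4}}|\partial_t^ku|\le K^{C_0d^2}
\Big(\frac{K^{C_0}k^2}{r^2}\Big)^k\big(\av_{\Omega_1}|u|^{1/4}\big)^4
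\qquad\forall k\ge0,
$$
where the middle factor is $1$ if $k=0$.
\end{proposition}

\begin{proof}
Translate and rescale parabolically, so that $\Omega_s=(-s,0]\times B(0,s)$. The
normalized restriction of $\gamma$ to $B(x,r)$ becomes a probability measure $\nu$
on $B(0,1)$. In this proof all norms are taken with respect to
$\mathrm{d}t\wrt\nu$. Let $\chi=1+2/d$. The Gagliardo--Nirenberg inequality
$$
\int|g|^{2\chi}\le C\int|\nabla g|^2\,\Big(\int g^2\Big)^{2/d}
\qquad\forall g\in W^{1,2}_0(B(0,1))
$$
holds for Lebesgue measure with an absolute constant. (For $d\ge3$ it follows from
Sobolev's inequality, whose constant is at most $2(d-1)/(d-2)$.) Since
$|B(0,1)|^{2/d}\le4$, Lemma \ref{l:balls} shows that it holds for $\nu$ with
constant $C^d$.

Let $g$ be a solution or a nonnegative subsolution, and let $\eta$ be a cutoff
function vanishing near the parabolic boundary of $\Omega_1$. Testing with
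$\eta^2g$ gives
\begin{equation}\label{cacc}
\sup_t\int\eta^2g^2\wrt\nu+\iint\eta^2|\nabla g|^2\wrt\nu\wrt t
\le C\Lambda^2\iint\big(|\nabla\eta|^2+|\eta\,\partial_t\eta|\big)g^2
\wrt\nu\wrt t.
\end{equation}
Fix $1/4\le s<s'\le1$, write $\theta=s'-s$, and let $h$ be any one of the
solutions $\partial_t^ku$. Put $s_j=s+2^{-j}\theta$. The last two inequalities,
applied to the subsolution $|h|^{\chi^j}$ and to its product with a cutoff, yield
$$
\|h\|_{L^{2\chi^{j+1}}(\Omega_{s_{j+1}})}
\le\big(C^d\Lambda^24^j\theta^{-2}\big)^{1/(2\chi^j)}
\|h\|_{L^{2\chi^j}(\Omega_{s_j})}.
$$
Since $\sum_{j\ge0}\chi^{-j}=(d+2)/2$ and $\sum_{j\ge0}j\chi^{-j}=d(d+2)/4$, we
obtain
\begin{equation}\label{moser}
\sup_{\Omega_s}|h|\le K^{Cd^2}\theta^{-(d+2)/2}\|h\|_{L^2(\Omega_{s'})}.
\end{equation}

Let $a=(\av_{\Omega_1}|u|^{1/4})^4$ and let $U_j$ be the supremum of $|u|$ on
$\Omega_{1-2^{-j-2}}$. By \eqref{moser},
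$$
U_j\le K^{Cd^2}\,2^{(j+3)(d+2)/2}\,U_{j+1}^{7/8}\,a^{1/8}.
$$
The sequence $(U_j)$ is bounded, so iteration gives
\begin{equation}\label{quarter}
\sup_{\Omega_{3/4}}|u|\le K^{Cd^2}a.
\end{equation}

Finally, take $0\le\eta\le1$ equal to $1$ on $\Omega_s$ and vanishing outside
$\Omega_{s'}$, with $|\nabla\eta|+|\partial_t\eta|\le C/\theta$. Apply
\eqref{cacc} to $h$ with the cutoff $\eta$, and to $\partial_th$ with the cutoff
$\eta^3$:
$$
\|\eta\nabla h\|_2\le C\Lambda\theta^{-1}\|h\|_{L^2(\Omega_{s'})},\qquad
\|\eta^3\nabla\partial_th\|_2\le C\Lambda\theta^{-1}\|\eta^2\partial_th\|_2.
$$
Testing the equation for $h$ with $\eta^4\partial_th$, we get
$$
\|\eta^2\partial_th\|_2^2\le\Lambda\|\eta\nabla h\|_2
\big(\|\eta^3\nabla\partial_th\|_2+C\theta^{-1}\|\eta^2\partial_th\|_2\big).
$$
Hence
$\|\partial_th\|_{L^2(\Omega_s)}\le C\Lambda^3\theta^{-2}\|h\|_{L^2(\Omega_{s'})}$.
Using this $k$ times, with $\theta=1/(4k)$, we find that
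$$
\|\partial_t^ku\|_{L^2(\Omega_{1/2})}
\le(C\Lambda^3k^2)^k\|u\|_{L^2(\Omega_{3/4})}.
$$
The proposition now follows from \eqref{moser} and \eqref{quarter}.
\end{proof}

By the case $k=0$, the supremum of $|\cH_tf(x)|$ on a compact subset of
$(0,\infty)\times\BR^d$ is at most a multiple of $\|f\|_1$. Thus $\cH_tf(x)$ has a
continuous version for every $f\in L^1(\gamma)$, and convergence of the data in
$L^1(\gamma)$ implies locally uniform convergence. The maximal operator is defined
by means of this version.

\section{Lower estimates}\label{s:lower}

In this section $A=I+R$ with $R(x)^*=-R(x)$, so that
$\cE(u,u)=\|\nabla u\|_2^2$. We prove two theorems.

\begin{theorem}\label{t:lower}
For every sufficiently large $d$ there is a smooth field $R$ of skew-symmetric
matrices on $\BR^d$ such that $\sup_x\|R(x)\|_{\HS}\le d^{-1/7}$ and
$$
\|\cH^{I+R}_*\|_{L^1(\gamma)\to L^{1,\infty}(\gamma)}\ge c\log d.
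$$
\end{theorem}

In the second theorem $\gamma$ is the product Gaussian measure on $\BR^\BN$.
Gradients take values in $\ell^2$, and the semigroup is again defined by the form
$\cE$ on $W^{1,2}(\gamma)$.

\begin{theorem}\label{t:infinite}
Let $\varepsilon>0$ and let $\Psi:[0,\infty)\to[1,\infty)$ be nondecreasing, with
$\Psi(s)=o(\log\log s)$ as $s\to\infty$. There are a field $R$ on $\BR^\BN$ of
skew-symmetric operators on $\ell^2$, with smooth cylindrical entries and
$\sup_x\|R(x)\|_{\HS}\le\varepsilon$, and a function $f\ge0$ with
$\int f\,\Psi(f)\wrt\gamma<\infty$, such that
$$
\limsup_{t\to0,\ t\in\mathbb Q}\cH^{I+R}_tf(x)=\infty
\qquad\text{for almost every }x.
$$
\end{theorem}

Both follow from one construction.

\begin{proposition}\label{p:block}
Let $m$ be a sufficiently large power of $4$ and let $d=2+m^{216}$. There are a
smooth skew-symmetric field $R$ on $\BR^d$ with $\|R\|_{\HS}\le Cm^{-32}$, and a
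function $f$ with $0\le f\le\exp(m^{73})$ and $\|f\|_1\le2/m$, such that
$$
\gamma\Big\{\max_{1\le l\le m}\cH^{I+R}_{l/m^2}f\ge c\log m\Big\}\ge\frac cm.
$$
\end{proposition}

Put $\beta=m^{36}$ and $n=\beta^6$, and write $x=(y,z)\in\BR^2\times\BR^n$. For
$1\le k\le m$ let $t_k=k/m^2$.

We first describe what we want to happen in the plane. Divide $[0,m^{-1/2}]^2$
into $m$ squares $S_1,\dots,S_m$ of side $1/m$, numbered along Hilbert's curve.
Consecutive squares are adjacent, and each square of the dyadic subdivisions of
$[0,m^{-1/2}]^2$ is filled by consecutive indices. Hence
\begin{equation}\label{hilbert}
|y-y'|\le C(t_l-t_k)^{1/2}\qquad\text{if }k<l,\ y\in S_l,\ y'\in S_k.
\end{equation}
Fix a nonnegative $\varphi\in C_c^\infty((0,1)^2)$ with Lebesgue integral $1$. Let
$y_k$ be the lower left corner of $S_k$, and set
$$
q_k(y)=1+m^2\varphi\big(m(y-y_k)\big),\qquad \eta_k=\nabla\log q_k.
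$$
Then $\|q_k\|_1\le2$, $|\eta_k|\le Cm^3$ and $|\dg\eta_k|\le Cm^6$. On $\BR^2$ the
kernel of $\cP_t$ with respect to Lebesgue measure is
$$
\frac1{2\pi(1-\e^{-2t})}
\exp\Big(-\frac{|\e^{-t}y-y'|^2}{2(1-\e^{-2t})}\Big).
$$
By \eqref{hilbert}, $\cP_{t_l-t_k}q_k\ge c/(t_l-t_k)$ on $S_l$ if $k<l$. Therefore
\begin{equation}\label{harmonic}
m^{-2}\sum_{k<l}\cP_{t_l-t_k}q_k\ge c\sum_{k<l}\frac1{l-k}\ge c\log l
\qquad\text{on }S_l.
\end{equation}
So we wish to postpone the evolution of $q_k$ until time $t_k$. The variable $z$
will serve as a clock.

For $a\in\BR^n$ let $E_a(z)=\exp(\langle a,z\rangle-|a|^2/2)$. This is the density
of the translate of $\gamma$ by $a$, and $\cP_tE_a=E_{\e^{-t}a}$. Set
$$
\alpha(t)=\beta\e^{-t},\qquad\alpha_k=\alpha(t_k),\qquad
M_k=\lceil\e^{\alpha_k^2/2}\rceil.
$$
On $[0,1]$ we have $\alpha(t)\ge\beta/3$ and
$|\alpha(t)-\alpha(t')|\ge\beta|t-t'|/3$. Let $\omega_{kj}$, for $1\le k\le m$ and
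$1\le j\le M_k$, be independent random unit vectors, uniformly distributed on
$\{-n^{-1/2},n^{-1/2}\}^n$. For two such independent vectors,
\begin{equation}\label{mgf}
\BE\,\e^{s\langle\omega,\omega'\rangle}=\cosh(s/n)^n\le\e^{s^2/(2n)}
\le1+\beta^{-2}\qquad\text{if }|s|\le\beta^2.
\end{equation}
Define
$$
g_k(t,z)=\frac1{M_k}\sum_{j=1}^{M_k}E_{\alpha(t)\omega_{kj}}(z),
$$
so that $g_k(t,\cdot)=\cP_tg_k(0,\cdot)$. This density becomes almost constant
just after time $t_k$.

\begin{lemma}\label{l:cover}
If $k<l$, then $\BE\|g_k(t_l,\cdot)-1\|_1\le C/\beta$.
\end{lemma}

\begin{proof}
Write $g=g_k(t_l,\cdot)$ and $h=(\alpha_k-\alpha_l)/2\ge\beta/(6m^2)$. By
\eqref{mgf},
$$
\|\BE g-1\|_2^2=\BE\,\e^{\alpha_l^2\langle\omega,\omega'\rangle}-1\le\beta^{-2}.
$$
Split each function $E_{\alpha_l\omega}$ into two parts, according as
$\langle\omega,z\rangle>\alpha_l+h$ or not. The first part has integral at most
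$\e^{-h^2/2}$. The second is bounded by $\e^{\alpha_l\alpha_k/2}$, and so is the
integral of its square. Estimating the first parts in $L^1$ and the second ones by
their variance, we get
$$
\BE\|g-\BE g\|_1\le2\e^{-h^2/2}+\big(\e^{\alpha_l\alpha_k/2}/M_k\big)^{1/2}
\le2\e^{-h^2/2}+\e^{-\alpha_kh/2}\le C/\beta.\qedhere
$$
\end{proof}

Before time $t_k$, the mass of $g_k$ lies where one of the products
$\langle\omega_{kj},z\rangle$ exceeds $\alpha_k$. We now build a small vector field
whose Gaussian divergence detects this region. Put
$$
s_{k0}=\alpha_k+1,\qquad s_{kj}(z)=\langle\omega_{kj},z\rangle\quad(j\ge1),
$$
$$
\Theta_k=\frac1{\alpha_k}\log\sum_{j=0}^{M_k}\e^{\alpha_ks_{kj}},\qquad
p_{kj}=\e^{\alpha_k(s_{kj}-\Theta_k)},\qquad
F_k=\frac{\nabla\Theta_k}{\Theta_k}.
$$
Note that $\Theta_k\ge\alpha_k$ and $\sum_{j\ge0}p_{kj}=1$.

\begin{lemma}\label{l:field}
We have $|F_k|\le3/\beta$ and
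$$
|\dg F_k|\le C(1-p_{k0}+\beta^{-2}),\qquad
|\dg F_k+1|\le C(1-p_{kj}+\beta^{-2})\quad\forall j\ge1.
$$
\end{lemma}

\begin{proof}
We omit the index $k$ and set $\omega_0=0$. Then
$\nabla\Theta=\sum_jp_j\omega_j$, which gives the bound for $|F|$. For every
$i\ge0$,
$$
0\le\Delta\Theta=\alpha\sum_jp_j|\omega_j-\nabla\Theta|^2
\le\alpha\sum_jp_j|\omega_j-\omega_i|^2\le4\alpha(1-p_i).
$$
The entropy $H=-\sum_jp_j\log p_j$ satisfies
$$
0\le H\le\log2+(1-p_i)\log M\le1+(1-p_i)\alpha^2.
$$
Since $s_j=\Theta+\alpha^{-1}\log p_j$,
$$
\langle z,\nabla\Theta\rangle=\sum_{j\ge1}p_js_j
=(1-p_0)\Theta-\frac{H+p_0\log p_0}{\alpha},
$$
and the last numerator lies between $0$ and $H$. Hence
$$
\dg F=\frac{\Delta\Theta-\langle z,\nabla\Theta\rangle}{\Theta}-|F|^2
=p_0-1+O(1-p_i+\beta^{-2}).
$$
Take first $i=0$ and then $i=j$, noting that $p_0\le1-p_j$.
\end{proof}

Regard $\eta_k(y)$ and $F_k(z)$ as the column vectors $(\eta_k,0)$ and $(0,F_k)$
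in $\BR^d$, and define
$$
R=\sum_{k=1}^m\big(F_k\eta_k^*-\eta_kF_k^*\big).
$$
This field is smooth and skew-symmetric, and
$\|R\|_{\HS}\le Cm^4/\beta=Cm^{-32}$. A direct computation gives
$$
\cL_{I+R}=\cL_I+\langle b,\nabla\rangle,\qquad
b=\sum_{k=1}^m\big((\dg F_k)\,\eta_k-(\dg\eta_k)\,F_k\big).
$$
The field $b$ is smooth and bounded, and $\dg b=0$. Let
$f_k(y,z)=q_k(y)\,g_k(0,z)$.

\begin{lemma}\label{l:delay}
If $k<l$, then $\BE\|\cH_{t_l}f_k-\cP_{t_l-t_k}q_k\|_1\le Cm^{-2}$.
\end{lemma}

\begin{proof}
The function $u=\cH_tf_k$ solves $\partial_tu=\dg(\nabla u+ub)$. Equivalently,
$u\wrt\gamma/\|q_k\|_1$ is the law at time $t$ of the diffusion
$$
\mathrm{d}X=-\big(X+b(X)\big)\wrt t+\sqrt2\wrt W
$$
with initial law $f_k\wrt\gamma/\|q_k\|_1$. Replace $b$ by
$b_k(t,x)=-\mathbf 1_{\{t<t_k\}}\eta_k(y)$. Then $y$ and $z$ evolve independently.
Since $\nabla q_k-q_k\eta_k=0$, the corresponding solution is
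$$
u_k(t,y,z)=\cP_{(t-t_k)_+}q_k(y)\;g_k(t,z).
$$
By Girsanov's theorem, the relative entropy of the second process with respect to
the first, on the time interval $[0,1]$, equals
$(4\|q_k\|_1)^{-1}\int_0^1\!\int|b-b_k|^2u_k\wrt\gamma\wrt t$. Pinsker's inequality
then gives
\begin{equation}\label{pinsker}
\begin{aligned}
\|\cH_{t_l}f_k-u_k(t_l,\cdot)\|_1^2
&\le\int_0^1\!\!\int|b-b_k|^2u_k\wrt\gamma\wrt t\\
&\le Cm^{13}\sum_{i=1}^m
\Big(\beta^{-2}+\int_0^1\!\!\int D_i^2\,g_k\wrt\gamma\wrt t\Big),
\end{aligned}
\end{equation}
where $D_i(t,z)=\dg F_i(z)+\mathbf 1_{\{i=k,\ t<t_k\}}$. By Lemma \ref{l:field},
$|D_i|\le C$.

The functions $D_i$ are invariant under permutations of
$\omega_{k1},\dots,\omega_{kM_k}$. Hence
$$
\BE\int D_i^2\,g_k\wrt\gamma=\BE\,D_i(t,\zeta)^2,
\qquad\zeta=\alpha(t)\omega_{k1}+Z,
$$
where $Z$ is a standard Gaussian vector, independent of all the $\omega_{ij}$. In
the rest of the proof $s_{ij}$ and $p_{ij}$ are evaluated at $\zeta$. If $j\ge1$
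and $(i,j)\ne(k,1)$, then $\BE\,\e^{\alpha_is_{ij}}\le2\e^{\alpha_i^2/2}$ by
\eqref{mgf}. Since $p_{ij}\le\e^{\alpha_i(s_{ij}-s_{i0})}$, for each $i$ we have
\begin{equation}\label{others}
\BE\sum_{j\ge1,\ (i,j)\ne(k,1)}p_{ij}
\le2M_i\,\e^{-\alpha_i^2/2-\alpha_i}\le4\e^{-\beta/3}.
\end{equation}
In particular $\BE(1-p_{i0})\le C/\beta$ if $i\ne k$.

Now let $i=k$. The variable $s_{k1}$ is Gaussian, with mean $\alpha(t)$ and
variance $1$. If $t<t_k-\beta^{-1/2}$, then
$\alpha(t)\ge\alpha_k+\beta^{1/2}/3$. So, outside an event of probability
$C/\beta$, we have $s_{k1}\ge s_{k0}+1$ and thus $p_{k0}\le\e^{-\beta/3}$. Together
with \eqref{others} this gives $\BE(1-p_{k1})\le C/\beta$. If
$t>t_k+\beta^{-1/2}$, the same argument with the indices $0$ and $1$ interchanged
gives $\BE(1-p_{k0})\le C/\beta$.

By Lemma \ref{l:field} we conclude that $\BE\,D_i(t,\zeta)^2\le C/\beta$ for all
$i$, provided that $|t-t_k|>\beta^{-1/2}$. The remaining times form a set of
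length at most $2\beta^{-1/2}$. So the expectation of \eqref{pinsker} is at most
$Cm^{14}\beta^{-1/2}=Cm^{-4}$. Finally, Lemma \ref{l:cover} gives
$\BE\|u_k(t_l,\cdot)-\cP_{t_l-t_k}q_k\|_1\le C/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:block}]
By Lemma \ref{l:delay} we can fix the vectors $\omega_{kj}$ so that
$$
\sum_{1\le k<l\le m}\|\cH_{t_l}f_k-\cP_{t_l-t_k}q_k\|_1\le C.
$$
Let $\tilde f=m^{-2}\sum_kf_k$ and $f=\min(\tilde f,\exp(m^{73}))$. Then
$\|f\|_1\le2/m$. Since $\|\tilde f\|_2^2\le C\exp(\beta^2)=C\exp(m^{72})$, we have
$\|\tilde f-f\|_1\le C\exp(m^{72}-m^{73})\le Cm^{-3}$. Thus the function
$$
\mathcal R=m^{-2}\sum_{1\le k<l\le m}|\cH_{t_l}f_k-\cP_{t_l-t_k}q_k|
+\sum_{l=1}^m\cH_{t_l}(\tilde f-f)
$$
satisfies $\gamma\{\mathcal R>1\}\le\|\mathcal R\|_1\le Cm^{-2}$. By
\eqref{harmonic},
$$
\cH_{t_l}f\ge c\log l-\mathcal R\qquad\text{on }S_l\times\BR^n.
$$
The union of the sets $S_l\times\BR^n$ with $l>m/2$ has measure at least $c/m$.
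Removing $\{\mathcal R>1\}$ from this union proves the assertion for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $m$ be the largest power of $4$ such that $2+m^{216}\le d$. Use Proposition
\ref{p:block} in the first $2+m^{216}$ variables, and complete $R$ with zero
entries. The weak type constant is at least $c\log m\ge c\log d$. Since
$32/216>1/7$, we have $\|R\|_{\HS}\le d^{-1/7}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:infinite}]
Choose large powers of four $m_1<m_2<\cdots$ such that $a_i=i/\log m_i\le1$ and
$$
\sum_ia_i\,\Psi\big(\exp(m_i^{73})\big)<\infty.
$$
Divide the coordinates into finite blocks, indexed by the pairs $(i,j)$ with
$1\le j\le m_i$. On the block $(i,j)$ place a copy $R_{ij},f_{ij}$ of the objects
given by Proposition \ref{p:block} for $m=m_i$. Let $R$ be the direct sum of the
$R_{ij}$. Then $\|R\|_{\HS}^2\le C\sum_im_i^{-63}$, which is at most
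$\varepsilon^2$ if $m_1$ is large. Let $f=\sup_{i,j}a_if_{ij}$. The series
$\sum a_if_{ij}$ is integrable, so the supremum is attained almost everywhere, and
$$
\int f\,\Psi(f)\wrt\gamma
\le\sum_{i,j}a_i\|f_{ij}\|_1\,\Psi\big(\exp(m_i^{73})\big)<\infty.
$$

If $u$ depends on one block only, then $\cE(u,\psi)$ does not change when $\psi$
is replaced by its conditional expectation on that block. Hence $\cH_t$ acts on
such functions as the semigroup of the block. The events
$$
\Big\{\max_{l\le m_i}\cH_{l/m_i^2}f_{ij}\ge c\log m_i\Big\}
$$
are therefore independent, and the sum of their probabilities is infinite. By the
Borel--Cantelli lemma, almost every $x$ belongs to infinitely many of them. On the
event with index $(i,j)$ we have $\cH_tf\ge ci$ for some rational $t\le1/m_i$.
\end{proof}

\section{The weak type estimate}\label{s:upper}

We return to an arbitrary matrix field $A$.

\begin{theorem}\label{t:upper}
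Let $A$ satisfy \eqref{ell} and \eqref{sector}. Then
$$
\|\cH^A_*\|_{L^1(\gamma)\to L^{1,\infty}(\gamma)}\le C\,\sigma\log(2d\Lambda).
$$
Moreover $\cH^A_tf\to f$ almost everywhere as $t\to0$, for every
$f\in L^1(\gamma)$.
\end{theorem}

Until the last step of the proof we assume that $f=\cH_\varepsilon f_0$, where
$\varepsilon>0$ and $f_0$ is bounded and nonnegative. Fix $T>0$ and put
$$
\delta=\|f\|_1,\qquad u(t,\cdot)=\cH_tf,\qquad v=(1+u)^{1/4}-1.
$$
The function $u$ is bounded and belongs to $C^\infty([0,T];V)$.

Let $V_0$ be the space of functions in $V$ with mean zero, with the Hilbert norm
$\|g\|_+=\cE(g,g)^{1/2}$, and let $\|\cdot\|_-$ be the norm of its dual $V_0'$.
Elements of $V_0'$ are extended to $V$ so as to vanish on constants. For
$g\in V_0$,
\begin{equation}\label{dual}
\|g\|_2^2\le\|g\|_+\|g\|_-,\qquad\|\cL_Ag\|_-\le\sigma\|g\|_+.
\end{equation}
The space $\mathcal W=L^2(0,T;V_0)\cap H^1(0,T;V_0')$ is contained in
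$C([0,T];L^2(\gamma))$. By Lions' theorem, the Cauchy problem for a bounded
coercive form on $V_0$ has a unique solution in $\mathcal W$, whenever the right
hand side is in $L^2(0,T;V_0')$ and the datum is a function in $L^2(\gamma)$ with
mean zero \cite[Chapter 3]{LM}.

The next lemma adapts the argument of \cite{P}.

\begin{lemma}\label{l:major}
There are $w\in\mathcal W$ and a number $\mu\in[0,\delta^{1/2}]$ such that
$v\le\mu+w$ and
$$
\|w(0)\|_2^2+\int_0^T\|w\|_+^2\wrt t\le\delta,\qquad
\int_0^T\|\partial_tw\|_-^2\wrt t\le C\sigma^2\delta.
$$
\end{lemma}

\begin{proof}
We have $0\le v^2\le(1+u)^{1/2}-1\le u/2$ and
$$
\frac{\mathrm d}{\mathrm dt}\int(1+u)^{1/2}\wrt\gamma
=\frac14\int(1+u)^{-3/2}\langle A\nabla u,\nabla u\rangle\wrt\gamma=4\,\cE(v,v).
$$
Therefore
\begin{equation}\label{energy}
\|v(T)\|_2^2\le\delta/2,\qquad\int_0^T\cE(v,v)\wrt t\le\delta/8.
\end{equation}
Write $v=\phi(u)$, where $\phi$ is concave. If $\psi\in V$ is bounded and
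nonnegative, testing the equation for $u$ with $\phi'(u)\psi$ gives
\begin{equation}\label{super}
\langle\partial_tv,\psi\rangle+\cE(v,\psi)
=-\int\phi''(u)\,\psi\,\langle A\nabla u,\nabla u\rangle\wrt\gamma\ge0.
\end{equation}
By truncation, the left hand side is nonnegative for all $\psi\ge0$ in $V$.

Let $\mu=\int v(T)\wrt\gamma$, and let $w\in\mathcal W$ solve the backward problem
$$
-\langle\partial_tw,\psi\rangle+\cE(\psi,w)=\cE(v,\psi)+\cE(\psi,v)
\quad\forall\psi\in V_0,\qquad w(T)=v(T)-\mu.
$$
The equation holds trivially for constant $\psi$, and hence for all $\psi\in V$.
Its right hand side is at most $2\,\cE(v,v)^{1/2}\cE(\psi,\psi)^{1/2}$ in absolute
value. The choice $\psi=w$ and \eqref{energy} give
$$
\|w(0)\|_2^2+\int_0^T\|w\|_+^2\wrt t
\le\|w(T)\|_2^2+4\int_0^T\cE(v,v)\wrt t\le\delta.
$$
The equation also shows that
$\|\partial_tw\|_-\le\sigma\|w\|_++2\,\cE(v,v)^{1/2}$, whence the second estimate.

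Finally let $h=\mu+w-v$. Then $h(T)=0$, and by \eqref{super}
$$
-\langle\partial_th,\psi\rangle+\cE(\psi,h)
=\langle\partial_tv,\psi\rangle+\cE(v,\psi)\ge0\qquad\forall\psi\ge0.
$$
Take for $\psi$ the negative part $h^-$. We get
$\frac12\frac{\mathrm d}{\mathrm dt}\|h^-\|_2^2\ge\cE(h^-,h^-)\ge0$. Since
$h^-(T)=0$, it follows that $h^-=0$.
\end{proof}

Next we bound the averages of $v$ in time.

\begin{proposition}\label{p:aver}
There is a function $G\ge0$ with $\|G\|_2^2\le C\sigma\delta$ such that, for almost
every $x$,
$$
\av_Iv(\cdot,x)\le(1+\log N)^{1/2}\,G(x)
$$
for all $N\ge1$ and all intervals $I\subset[0,T]$ with
$N|I|\ge\min(\sup I,\rho(x))$.
\end{proposition}

\begin{proof}
Let $w$ be as in Lemma \ref{l:major}. If $\sup I\le\rho(x)$, let $J=[0,\sup I]$.
Otherwise let $J$ be the interval of length $\max(|I|,\rho(x))$ with the same right
endpoint as $I$. In both cases $I\subset J\subset[0,T]$ and $|J|\le N|I|$. In the
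first case
$$
|\av_Jw(\cdot,x)|\le G_1(x):=\sup_{0<t\le T}|\av_{[0,t]}w(\cdot,x)|,
$$
and in the second
$$
|\av_Jw(\cdot,x)|\le G_2(x)
:=\Big(\frac1{\rho(x)}\int_0^Tw(t,x)^2\wrt t\Big)^{1/2}.
$$
By Lemmas \ref{l:hardy} and \ref{l:major}, $\|G_2\|_2^2\le7\delta$.

To estimate $G_1$, write $w(t)=\cH_tw(0)+\tilde w(t)$. The maximal ergodic theorem
\cite[Theorem VIII.7.7]{DS} bounds the contribution of the first term by
$C\|w(0)\|_2$ in $L^2(\gamma)$. The contribution of the second is pointwise at most
$(\int_0^T\tilde w^2\wrt t/t)^{1/2}$. Since
$\int_0^T\|\cH_tw(0)\|_+^2\wrt t\le\delta/2$, Lemma \ref{l:major} and \eqref{dual}
give
$$
\int_0^T\|\tilde w\|_+^2\wrt t\le C\delta,\qquad
\int_0^T\|\partial_t\tilde w\|_-^2\wrt t\le C\sigma^2\delta.
$$
Now $\tilde w(0)=0$. So, by \eqref{dual} and Hardy's inequality on $(0,T)$,
$$
\int_0^T\|\tilde w\|_2^2\,\frac{\mathrm dt}t
\le\Big(\int_0^T\|\tilde w\|_+^2\wrt t\Big)^{1/2}
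\Big(\int_0^T\|\tilde w\|_-^2\,\frac{\mathrm dt}{t^2}\Big)^{1/2}
\le C\sigma\delta.
$$
Thus $\|G_1\|_2^2\le C\sigma\delta$.

It remains to compare the averages over $I$ and $J$. Expand
$$
w(t,x)=\sum_{j\ge0}w_j(x)\cos(\pi jt/T),\qquad
G_3(x):=\Big(\sum_{j\ge1}j\,w_j(x)^2\Big)^{1/2}.
$$
The sine coefficients of $\partial_tw$ are $-(\pi j/T)w_j$. Parseval's identity in
$V_0$ and in $V_0'$ gives
$$
\sum_{j\ge1}\|w_j\|_+^2\le2\delta/T,\qquad
\sum_{j\ge1}j^2\|w_j\|_-^2\le C\sigma^2\delta\,T.
$$
By \eqref{dual}, $\|G_3\|_2^2\le C\sigma\delta$. The averages of $\cos(\pi jt/T)$
over $I$ and $J$ differ by at most
$$
\kappa_j=C\min\Big(\frac{j|J|}T,\ 1,\ \frac T{j|I|}\Big),
$$
and $\sum_{j\ge1}\kappa_j^2/j\le C(1+\log N)$. By the Cauchy--Schwarz inequality,
$$
|\av_Iw(\cdot,x)-\av_Jw(\cdot,x)|\le C(1+\log N)^{1/2}G_3(x).
$$
Since $v\le\mu+w$, we may take $G=\mu+G_1+G_2+CG_3$.
\end{proof}

We shall use this proposition twice. With bounded $N$ it gives a very crude
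pointwise bound for all the time derivatives of $u$. That bound shows that $u$ is
close to a polynomial in $t$ of moderate degree, and a second application controls
this polynomial.

\begin{proof}[Proof of Theorem \ref{t:upper}]
Recall that $K=2d\Lambda$. Suppose that $\cM(G^2)(x)\le C_1^d$. Let $0<t\le T$ and
$r^2=\min(t,\rho(x))/2$. By Lemma \ref{l:balls}, $\min(t,\rho(y))\le8r^2$ for
$y\in B(x,r)$. So Proposition \ref{p:aver}, with $N=8$, gives
$$
\av_{[t-r^2,t]}v(\cdot,y)\le2G(y)\qquad\text{for almost every }y\in B(x,r).
$$
Since $u^{1/4}\le1+v$, the average of $u^{1/4}$ over $(t-r^2,t]\times B(x,r)$ is at
most $1+2C_1^{d/2}$. Proposition \ref{p:local} now yields
\begin{equation}\label{crude}
|\partial_t^ku(s,x)|\le K^{C_2d^2}\Big(\frac{K^{C_0}k^2}{r^2}\Big)^k
\qquad\forall s\in(t-r^2/4,t]\quad\forall k\ge1.
\end{equation}
Choose
$$
k=\lceil C_2d^2\log K\rceil,\qquad\ell=\frac{r^2}{8K^{C_0}k^2},\qquad
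N=64K^{C_0}k^4.
$$
The number $N$ depends only on $d$ and $\Lambda$, and $\log N\le C\log K$. Let $p$
be the Taylor polynomial of degree $k-1$ of $u(\cdot,x)$ at $t$, and let
$J=[t-\ell,t]$. By \eqref{crude},
$$
|u(s,x)-p(s)|\le K^{C_2d^2}8^{-k}\le1\qquad\forall s\in J.
$$

Suppose in addition that $(1+\log N)\,G(x)^2\le1$, and that $x$ is not in the null
set of Proposition \ref{p:aver}. Every subinterval $I$ of $J$ of length
$\ell/(4k^2)$ satisfies $N|I|=2r^2\ge\min(\sup I,\rho(x))$. Hence
$\av_Iv(\cdot,x)\le1$. So $I$ contains a point at which $0\le u\le15$, and
therefore $|p|\le16$. By Markov's inequality for polynomials,
$\max_J|p'|\le2k^2\ell^{-1}\max_J|p|$. It follows that
$$
\max_J|p|\le16+\tfrac12\max_J|p|,
$$
and so $u(t,x)=p(t)\le32$.

The conditions imposed on $x$ do not involve $t$. By Lemma \ref{l:balls} and
Chebyshev's inequality,
$$
\gamma\Big\{\sup_{0<t\le T}\cH_tf>32\Big\}\le(2+\log N)\|G\|_2^2
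\le C\sigma\,(\log K)\,\|f\|_1.
$$
Let $T\to\infty$ and then $\varepsilon\to0$. This gives the same bound for
$\gamma\{\cH_*f_0>32\}$, for every bounded $f_0\ge0$. By truncation and the remark
at the end of Section \ref{s:local}, it extends to all nonnegative integrable
functions. The weak type estimate follows by homogeneity, because
$\cH_*f\le\cH_*|f|$.

If $f$ is in the domain of $\cL_A$ in $L^2(\gamma)$, then
$|\cH_tf-f|\le\int_0^t|\cH_s\cL_Af|\wrt s$, which tends to $0$ almost everywhere as
$t\to0$. Such functions are dense in $L^1(\gamma)$, so the last assertion follows
from the weak type estimate.
\end{proof}

\end{document}
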